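\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\F{{\mathbb F}}
\def\RP{{\mathbb{RP}}}\def\CP{{\mathbb{CP}}}\def\HP{{\mathbb{HP}}}
\def\ind{\operatorname{ind}}\def\Ind{\operatorname{Ind}}
\def\tr{\operatorname{tr}}\def\Pos{\operatorname{Pos}}
\def\ad{{\operatorname{ad}}}
\def\Pf{\medbreak\noindent{\bf Proof:} }
\begin{document}
\title[The eta invariant and positive scalar curvature]{The Gromov--Lawson--Rosenberg conjecture for semidihedral groups and for groups of order $p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the Gromov--Lawson--Rosenberg conjecture in all dimensions $n\ge5$ for the semidihedral $2$-groups and for the nonabelian groups of order $p^3$, $p$ odd. Consequently it holds for every finite group whose abelian subgroups of order $p^3$ are cyclic for all primes $p$.
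\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Let $M$ be a closed connected spin manifold of dimension $n\ge5$ with finite fundamental group $G$. The Dirac operator on the universal cover has an index $\ind(M)\in KO_n(\R G)$, which vanishes if $M$ has a metric of positive scalar curvature \cite{Ro}. The {\it Gromov--Lawson--Rosenberg conjecture} for $G$ asserts the converse for all such $M$. Stolz \cite{St1} proved it for the trivial group. The analogous statement fails for some infinite groups \cite{Sc}. We refer to \cite{RS} for a survey.

By a theorem of Kwasik and Schultz \cite{KS}, the conjecture holds for $G$ if it holds for the Sylow subgroups of $G$. Botvinnik, Gilkey, and Stolz \cite{BGS} settled the groups with periodic cohomology. Their result may be stated as follows:

\begin{theorem}\label{T1.1}
Let $G$ be a finite group whose abelian subgroups of order $p^2$ are cyclic for all primes $p$. Then the conjecture holds for $G$.
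\end{theorem}

Few other cases are known. Schultz \cite{Sz} treated $\Z_p\times\Z_p$ for $p$ odd. Malhotra's thesis \cite{Ma}, partly joint with Joachim, covers $\Z_2^2$, $\Z_2^3$, and the dihedral groups. Malhotra and Rodtes \cite{MR} treated the semidihedral group of order $16$, and $\Z_4\times\Z_4$ is the subject of \cite{BGR}. For abelian groups of odd order see \cite{BR,H2}. To our knowledge, the conjecture has remained open for the semidihedral groups of order at least $32$ and for every nonabelian $p$-group with $p$ odd. Our main result is:

\begin{theorem}\label{T1.2}
The conjecture holds for
\begin{enumerate}
\item the semidihedral group of order $2^j$, for every $j\ge4$;
\item both nonabelian groups of order $p^3$, for every odd prime $p$.
\end{enumerate}
\end{theorem}

Together with the results just quoted, this replaces $p^2$ by $p^3$ in Theorem \ref{T1.1}:

\begin{theorem}\label{T1.3}
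Let $G$ be a finite group whose abelian subgroups of order $p^3$ are cyclic for all primes $p$. Then the conjecture holds for $G$. If $|G|$ is also odd, then a closed manifold of dimension at least $5$ with fundamental group $G$, spin or not, admits positive scalar curvature if and only if its universal cover does.
\end{theorem}

The paper is organized as follows. Section \ref{S2} collects the character identities we need. Section \ref{S3} deals with the eta invariant and with bordism of metrics of positive scalar curvature. Section \ref{S4} treats the semidihedral groups. Section \ref{S5} treats the groups of order $p^3$ and finishes the proof of Theorem \ref{T1.3}.

As in \cite{BYG,BGS}, we detect classes by eta invariants with coefficients in powers of $\det(1-g)$, which leads to triangular systems. Our groups do not act freely on spheres, however. For the semidihedral groups and the group of exponent $p^2$, we therefore supplement the lens spaces by manifolds of a different kind. We start from a linear sphere with isotropy of prime order and delete the singular set. The resulting boundary maps to $B(\Z_p\times\Z_p)$. After multiplying it by the Bott manifold or by $p$, we fill it in with positive scalar curvature by passing dimensions from one cyclic factor to the other; see Lemmas \ref{L4.3} and \ref{L5.3}.

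\section{The representation theory of the groups}\label{S2}

We identify a virtual representation with its character. For a unitary representation $W$, let $S(W)$ be the unit sphere and let $\lambda(W):=\sum(-1)^i\Lambda^iW$, so that $\lambda(W)(g)=\det(1-g|W)$. Each of our groups $G$ comes with a faithful representation $V$, and we set $\lambda:=\lambda(V)$. The center of $G$ is denoted by $Z$.

Let $m\ge4$ be a power of $2$ and let $\zeta:=e^{\pi\sqrt{-1}/m}$. The {\it semidihedral group} $G=SD_{4m}\subset U(2)$ is generated by
$$s:=\begin{pmatrix}\zeta&0\\0&-\zeta^{-1}\end{pmatrix},\qquad t:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $\sigma:=\det V$. This is a real character whose kernel $Q=\langle s^2,st\rangle$ is a quaternion group. Let $C:=\langle s\rangle$, and define $\chi$ on $C$ by $\chi(s)=\zeta$. The $m$ elements $s^{2j+1}t$ are conjugate and have square $-1$. The $m$ reflections $s^{2j}t$ are conjugate, and they are the only elements other than $1$ with a fixed point on $S(V)$. The centralizer of $t$ is $E:=\langle t\rangle\times\langle-t\rangle$. We have $G=CE$ and $C\cap E=Z$.

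\begin{lemma}\label{L2.1} Let $G=SD_{4m}$.
\begin{enumerate}
\item $(1-\sigma)\lambda=\Ind_C^G(\chi^{-1}-\chi)$, and $\chi^{-1}-\chi$ vanishes on $Z$.
\item $(1-\sigma)\lambda f(\lambda^2)=0$ for some integer polynomial $f$ with $f(0)=\pm2$.
\end{enumerate}
\end{lemma}

\Pf Both characters in (1) equal $2(\zeta^{-j}-\zeta^j)$ at $s^j$ for $j$ odd, and vanish elsewhere. For $j$ odd, the numbers $\lambda(s^j)^2=\zeta^{2j}+\zeta^{-2j}-2$ are the conjugates of a generator of the totally ramified prime over $2$ in $\Q(\zeta^2+\zeta^{-2})$. Take $f$ to be their minimal polynomial. \qed

\medbreak
Now let $p$ be odd, let $G$ be nonabelian of order $p^3$, and let $V$ be an irreducible representation of dimension $p$. Then $\bar G:=G/Z\cong\Z_p\times\Z_p$. If $g\notin Z$, then $g^p$ is a scalar and the eigenvalues of $g$ are its $p$ distinct $p$-th roots. Hence
\begin{equation}\label{E2.1}
\det g=g^p\quad\text{and}\quad\lambda(g)=1-\det g\qquad\text{for }g\notin Z.
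\end{equation}
Let $\kappa_1,\kappa_2$ be a basis for the characters of $\bar G$ and set $u_i:=1-\kappa_i$.

If $G$ has exponent $p^2$, we choose $\kappa_2=\det V$. Then $E:=\ker\kappa_2=Z\times T$, where $T$ has order $p$. The $p$ noncentral subgroups of order $p$ are conjugate to $T$, have normalizer $E$, and are the only nontrivial isotropy groups on $S(V)$. The other maximal subgroups $C_0:=\ker\kappa_1,C_1,\dots,C_{p-1}$ are cyclic and act freely on $S(V)$.

\begin{lemma}\label{L2.2} Let $G$ be nonabelian of order $p^3$.
\begin{enumerate}
\item $pu_i=u_i^pF(u_i)$ for an integer polynomial $F$, independent of $i$, with $F(0)$ prime to $p$. Also $u_i^p$ is a multiple of $pu_i$.
\item Suppose that $\rho\in R(G)$ vanishes on $Z$. Then $\rho\lambda=0$ if $G$ has exponent $p$, and $\rho\lambda=\rho u_2$ if $G$ has exponent $p^2$.
\end{enumerate}
\end{lemma}

\Pf If $\omega$ is a primitive $p$-th root of unity, then $p/(1-\omega)^{p-1}$ is a unit of $\Z[\omega]$. This gives (1). Assertion (2) follows from equation (\ref{E2.1}). \qed

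\section{The eta invariant, $K$ theory, and positive scalar curvature}\label{S3}

Let $\Omega_*$ denote spin bordism and let $D:\Omega_*\to ko_*$ be the Atiyah--Bott--Shapiro orientation. Let $r:ku\to ko$ be realification, let $\beta\in ku_2$ be the Bott class, and let $h$ denote the natural maps to integral homology. We call a Riemannian manifold {\it positive} if its scalar curvature is positive and its metric is a product near the boundary. A class in $\Omega_n(X)$ or $ko_n(X)$ is {\it positive} if it comes from a closed positive spin manifold. Let $\Pos_n(X)$ be the bordism group of closed positive spin manifolds over $X$, where the bordisms are positive as well.

A bundle with a positive fiber on which the structure group acts by isometries becomes positive when the fibers are shrunk. The same is true of a principal circle bundle over a positive base. We shall use the following results.

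\begin{theorem}\label{T3.1} Let $n\ge5$.
\begin{enumerate}
\item A closed connected spin $n$-manifold with fundamental group $G$ admits positive scalar curvature if and only if its class in $ko_n(BG)$ is positive.
\item Let $G$ be a finite $2$-group. If $x\in ko_n(BG)$ and $\ind(x)=0$, then the image of $x$ in $KO_n(BG)$ lies in a divisible subgroup.
\item Localized at $2$, the map $D:MSpin\to ko$ has a section, and the map $MSpin\wedge\Sigma^8BPSp(3)_+\to MSpin$ which forms $\HP^2$-bundles lifts to a split surjection onto the fiber of $D$.
\end{enumerate}
\end{theorem}

Assertion (1) is due to Jung and Stolz and rests on \cite{GL}; see \cite[Theorem 3.7]{RS} and \cite{Fu,St2}. For (2), see the proof of \cite[Theorem 4.6]{RS}. For (3), see \cite{ABP,St2}. By (1) and the simply connected case, the conjecture for a $p$-group may be checked after localizing at $p$.

Let $H$ be a subgroup of a finite group $G$, and let $n=2N-1$. The pair $(BG,BH)$ is rationally acyclic, so $x\in K_n(BG,BH)$ lifts uniquely to $K_{n+1}(BG,BH;\Q/\Z)$. Since $K^{-1}(BH)=0$, a virtual representation $\rho$ which vanishes on $H$ defines a class in $K^0(BG,BH)$. The Kronecker pairing gives
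$$\eta(x,\rho)\in\Q/\Z .$$
We apply this to classes in $ku$, in $ko$, and in $\Omega$ through their images in $K$. For closed manifolds, where we take $H=\{1\}$, it is the eta invariant of the Dirac operator with coefficients in $\rho$ \cite{APS}.

\begin{lemma}\label{L3.2}\
\begin{enumerate}
\item The pairing is natural for maps of pairs, and $\eta(\gamma\cap x,\rho)=\eta(x,\gamma\rho)$ for $\gamma\in R(G)$. If $G=CH$ and $\rho\in R(C)$ vanishes on $C\cap H$, then $\eta(x,\Ind_C^G\rho)=\eta(\tr x,\rho)$, where $\tr$ is the transfer.
\item Let $x\in ku_{2N-1}(BG)$. If $\dim W>N$, then $\eta(x,\gamma\lambda(W))=0$ for all $\gamma\in R(G)$. If $\dim W=N$, then $\pm\eta(x,\lambda(W))$ is the linking number of $c_N(W)$ with $h(x)$.
\item Suppose that $C$ acts freely on $S(W)$. Give $S(W)/C$ the spin structure defined by a square root $\delta$ of $\det W$. Then, with a sign depending only on the dimension,
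$$\eta(S(W)/C,\rho)=\pm|C|^{-1}\textstyle\sum_{g\ne1}\rho(g)\delta(g)\lambda(W)(g)^{-1}.$$
\end{enumerate}
\end{lemma}

\Pf Assertion (1) is formal, since $(BC,B(C\cap H))\to(BG,BH)$ is a covering of pairs. The class $\pm\lambda(W)$ is $\beta^{\dim W}$ times the Euler class of $W$ in $ku$. Thus the pairing in (2) factors through $ku_{2N-2\dim W}(pt;\Q/\Z)$. This group is zero in negative degrees and agrees with ordinary homology in degree zero. Assertion (3) is Donnelly's formula \cite{Do}; see also \cite{BGS}. \qed

\medbreak
We next consider actions which are not free. Let $\mathcal O$ be a closed spin $G$-manifold with an invariant positive metric. Suppose that the set of non-free points has a tubular neighborhood which is a disjoint union of copies of
$$G\times_E(S(W')\times D(W'')),\qquad\dim_\R W''\ge3,$$
where $W'$ and $W''$ are representations of $E\subset G$. Delete this neighborhood and divide by $G$. The result $\mathcal O^\circ$ maps to $(BG,BE)$, and its boundary consists of copies of the {\it link} $(S(W')\times S(W''))/E$.

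\begin{lemma}\label{L3.3}
The manifold $\mathcal O^\circ$ has a positive metric which restricts on each link to a bundle metric with small round fibers $S(W'')$.
\end{lemma}

This is the neck construction of Gromov and Lawson \cite{GL}. We refer to the proof of \cite[Theorem 2]{H1} for its equivariant form.

\section{The groups $ko_n(BSD_{4m})$}\label{S4}

In this section $G=SD_{4m}$, everything is localized at $2$, and ordinary homology has coefficients in $\F_2$. Let
$$\Gamma:=\{g\in U(2):\det g=\pm1\}.$$
Then $\pi:BG\to B\Gamma$ is a bundle with fiber $\Gamma/G=S^3/Q$. The Leray--Hirsch theorem for $BSU(2)\to B\Gamma\to B\Z_2$ gives $H^*(B\Gamma)=\F_2[w_1(\sigma),v]$, where $v:=c_2(V)$.

Let $\ad$ be the adjoint representation of $\Gamma$. Let $T_k$ be the Thom spectrum of $k(2\sigma+2)$ over $B\Z_2$. Since $4\sigma$ is spin,
$$ko\wedge T_k\simeq\begin{cases}\Sigma^{4k}ko\wedge\RP^\infty_+&\text{if $k$ is even,}\\ \Sigma^{4k-2}ko\wedge(\RP^\infty/\RP^1)&\text{if $k$ is odd.}\end{cases}$$

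We recall the $ko$-homology of $\RP^\infty$; see for example \cite{BrG,RS}. In degrees $8j+1$, $8j+2$, $8j+3$, and $8j+7$, the reduced group is cyclic of order $2$, $2$, $2^{4j+3}$, and $2^{4j+4}$. It is zero otherwise. For $n\equiv3$ mod $4$ it is generated by $\RP^n$. These groups inject into the periodic groups, which are $\Z_2$, $\Z_2$, $\Z_{2^\infty}$, and $\Z_{2^\infty}$. The inclusion of $\RP^1$ induces a nonzero map in degrees $1,2,3$ mod $8$.

The exact sequence of the pair now shows that $\widetilde{KO}_n(\RP^\infty/\RP^1)$ is $\Z$ for $n\equiv2$ mod $4$, is $\Z_{2^\infty}$ for $n\equiv3$ mod $4$, and is zero otherwise. It also shows that the connective groups inject. Consequently:
\begin{equation}\label{E4.1}
\begin{array}{l}
ko_n(T_k)\to KO_n(T_k)\text{ is injective. If $n=2N-1$ and $k\equiv N$ mod $2$,}\\
\text{then }KO_n(T_k)=\Z_{2^\infty}.\text{ Otherwise $KO_n(T_k)$ is finitely generated.}
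\end{array}
\end{equation}
Moreover $KO_4(T_k)$ is free and $KO_5(T_k)$ is torsion. Anderson's universal coefficient sequence \cite{Yo} therefore gives
\begin{equation}\label{E4.2}
KO^1(T_k)=0.
\end{equation}

\begin{lemma}\label{L4.1}
There are equivalences of $ko$-modules
$$ko\wedge B\Gamma_+\simeq\textstyle\bigvee_{k\ge0}ko\wedge T_k,\qquad ko\wedge B\Gamma^{\ad}\simeq\bigvee_{k\ge1}\Sigma^{-1}ko\wedge T_k.$$
The $k$-th component of the first is cap product with the Euler class of $kV$, followed by projection to $B\Z_2$.
\end{lemma}

\Pf The virtual bundle $V-\det V-1$ has an $SU$ structure. The zero section, the Thom isomorphism, and the projection define
$$ko\wedge B\Gamma_+\to ko\wedge B\Gamma^{kV}\simeq ko\wedge B\Gamma^{k(2\sigma+2)}\to ko\wedge T_k .$$
After applying $H\F_2\wedge_{ko}-$, this is dual to the inclusion of $v^k\F_2[w_1(\sigma)]$. So the product over $k$ is an equivalence. The same argument applies to $B\Gamma^{\ad}$, because $\ad-(2\sigma+1)$ is spin. \qed

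\begin{lemma}\label{L4.2}
Let $n\ge5$ and $x\in ko_n(BG)$. If $\ind(x)=0$ and $\pi_*x=0$, then $x$ is positive.
\end{lemma}

\Pf We identify the fiber of $ko\wedge\pi$. Let $\tau:B\Gamma^{\ad}\to BG_+$ be the transfer of the bundle $\pi$. In bordism it forms bundles with fiber $S^3/Q$. Since $D$ is onto, the image of $\tau_*$ in $ko_n(BG)$ is positive.

Write $H^*(BE)=\F_2[a,b]$, using the two eigenlines. Then $w_1(\sigma)$ and $v$ restrict to $a+b$ and $a^2b^2$, so $\pi^*$ is injective. Conjugation by $s$ acts nontrivially on $H_1(Q)=\F_2^2$. Hence $H^1(S^3/Q)$ and $H^2(S^3/Q)$ are free of rank one over $\F_2[\pi_1B\Gamma]$, and rows $1$ and $2$ of the Serre spectral sequence of $\pi$ are copies of $H^*(BSU(2))$. It follows that the generator of $H^3(S^3/Q)$ survives. Thus integration along the fiber $\pi_!$ is onto, and its dual $\tau_*$ is injective. The spectral sequence also shows that the Poincar\'e series of $\ker\pi_*\subset H_*(BG)$ is at most
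\begin{equation}\label{E4.3}
\frac{z^3}{(1-z)(1-z^4)}+\frac{z+z^2}{1-z^4}.
\end{equation}
The first term is the series of $B\Gamma^\ad$.

We realize the second term by a summand of $BQ_8$ found by Mitchell and Priddy \cite{MP}. Let $\mathbf i:=s^{m/2}$ and $\mathbf j:=st$, and let $\iota:Q_8=\langle\mathbf i,\mathbf j\rangle\to G$ be the inclusion. We have
$$\Z_{(2)}[\operatorname{Out}Q_8]\cong\Z_{(2)}[\Z_2]\times M_2(\Z_{(2)}),$$
and the second factor reduces to $\operatorname{End}H_1(Q_8)$. Choose an idempotent $e$ in this factor which reduces to the projection on $\mathbf j$ along $\mathbf{ij}$. Let $Y$ be the corresponding stable summand of $BQ_8$. Multiplication by $v$ is the periodicity isomorphism of $H^*(Q_8)$, and $Sq^1:H^1(Q_8)\to H^2(Q_8)$ is bijective. So the Poincar\'e series of $Y$ is the second term of (\ref{E4.3}).

Let $y\in H^1(BG)$ have kernel $C$. For $q=1,2$ the class $v^ky^q$ is nonzero on $Y$, since $y(\mathbf j)\ne0$. It vanishes on the image of $\tau_*$, since $\pi_!y^q=0$. Hence $\tau\vee\iota:B\Gamma^\ad\vee Y\to BG_+$ is injective in homology.

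An automorphism of $Q_8$ of order $3$ is realized by conjugation in $SU(2)$, and the sum of its three powers annihilates $e$. Thus $\pi\iota$ is null on $Y$. The map $ko\wedge\pi\tau$ is cap product with a class in $ko^0(B\Gamma^\ad)=KO^0(B\Gamma^\ad)$. This group is zero by Lemma \ref{L4.1} and equation (\ref{E4.2}). So $ko\wedge(\tau\vee\iota)$ lifts to a $ko$-module map into the fiber of $ko\wedge\pi$. By the bound (\ref{E4.3}), the lift becomes an equivalence after applying $H\F_2\wedge_{ko}-$. It is therefore an equivalence.

We may now write $x=\tau_*x'+\iota_*x''$ with $x''\in ko_n(Y)$, and $\ind(\iota_*x'')=0$. We claim that $\varepsilon:=e\circ\tr\circ\,\iota:Y\to Y$ is an equivalence. The element $\mathbf j$ fixes two points of $G/Q_8$, and these contribute $\mathbf j$ and $\mathbf{ij}$ to its transfer in $H_1(Q_8)$. The other orbits contribute $\mathbf j^2$, which is zero there. So $\varepsilon$ is the identity on $H_1(Y)$. As $\varepsilon^*$ commutes with $Sq^1$ and with multiplication by $v$, the claim follows.

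The group $ko_n(Y)$ is finite, so $x''=\varepsilon^lx''$ for some $l>0$. Transfers and group homomorphisms preserve the vanishing of the index. Hence $x''$ has index zero as a class of $BQ_8$, and it is positive by Theorem \ref{T1.1}. \qed

\medbreak
Let $B$ be a closed spin $8$-manifold with $\hat A(B)=1$.

\begin{lemma}\label{L4.3}
For even $k\ge2$, there is a positive class $X_k\in ko_{4k+7}(BG)$ with $\eta(X_k,(1-\sigma)\lambda^k)=\frac12$.
\end{lemma}

\Pf The representation $kV$ is spin. Apply Lemma \ref{L3.3} to $S:=S(kV)$. There is one link,
$$L=\RP^{2k-1}\times\RP^{2k-1}\to\RP^\infty\times\RP^\infty=BE,$$
and $2k-1\equiv3$ mod $4$. The two spin structures on each factor are exchanged by a reflection, so their choice only affects signs.

Let $I_*(X):=\ker(D:\Omega_*(X)\to ko_*(X))$. By Theorem \ref{T3.1}(3), each $\nu\in I_*(X)$ has a preferred preimage in the bordism group of $\HP^2$-bundles, and this preimage is natural for maps of spectra. If $X$ is a space, shrinking the fibers defines $\nu^+\in\Pos_*(X)$. Let $P$ be the quotient of $\Pos_*(BE)$ by the classes $\nu^+$.

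Let $a\equiv3$ mod $4$ and let $M\to\RP^\infty$ be a closed spin manifold. We claim that the class in $P$ of $\RP^a\times M$, with small first factor, depends only on $D[M]$. This manifold is an $SO(3)$-bundle over $\HP^{(a-3)/4}\times M$. The formation of such bundles is induced by a map of spectra
$$\theta:X:=(\HP^\infty\times\RP^\infty)^{\ad}\to BE_+,$$
and shrinking the fibers lifts it to $\theta^+:\Omega_*(X)\to\Pos_*(BE)$. If $\nu\in I_*(X)$, then $\theta^+\nu$ and $(\theta_*\nu)^+$ are represented by the same $\RP^3\times\HP^2$-bundle, with one factor or the other shrunk. Both metrics are isotopic to one in which both factors are shrunk. So $\theta^+\nu=0$ in $P$, which proves the claim. The same holds with the two factors interchanged.

Let $a\equiv b\equiv3$ mod $4$. Up to units we have $B\cdot[\RP^a]=16[\RP^{a+8}]$ in $ko_*(\RP^\infty)$, while $16[\RP^3]=16[\RP^7]=0$. Hence in $P$, again up to units,
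$$B\times\RP^a\times\RP^b=16\,\RP^{a+8}\times\RP^b=
\begin{cases}B\times\RP^{a+8}\times\RP^{b-8}&\text{if }b>7,\\0&\text{if }b\le7.\end{cases}$$
By induction on $b$, all these classes vanish. Thus $B\times L=\nu^+$ in $\Pos_*(BE)$ for some $\nu\in I_*(BE)$.

The image of $\nu$ in $\Omega_*(BG)$ is zero, because $L$ bounds $S^\circ$. By naturality, the preferred $\HP^2$-bundle representing $\nu$ bounds an $\HP^2$-bundle $U\to BG$. We glue together $B\times S^\circ$, a positive bordism over $BE$, and $U$. This gives a closed positive manifold, up to odd multiples, and we let $X_k$ be its class. Since $U$ represents zero in $ko_*(BG,BE)$, the image of $X_k$ in that group is $B\cdot[S^\circ]$.

The transfer of $[S^\circ]$ to $(BC,BZ)$ is the image of the lens space $S/C$. By Lemmas \ref{L2.1} and \ref{L3.2},
$$\eta(X_k,(1-\sigma)\lambda^k)=\eta(S/C,(\chi^{-1}-\chi)\lambda^{k-1})
=\pm\frac1{2m}\sum_{j=1}^{2m-1}\delta(s^j)\frac{\zeta^{-j}-\zeta^j}{\lambda(s^j)},$$
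where $\delta^2=1$. The terms with $j$ even cancel under $j\mapsto-j$. Each of the $m$ terms with $j$ odd equals $\delta(s)$. \qed

\medbreak\noindent{\bf Proof of Theorem \ref{T1.2}(1):}
Let $n\ge5$ and let $x\in ko_n(BG)$ have index zero. Let $x_k\in ko_n(T_k)$ be the components of $\pi_*x$; they vanish for $4k>n$. By Lemma \ref{L4.2}, it suffices to make all $x_k$ zero by subtracting positive classes from $x$. By Theorem \ref{T3.1}(2) and (\ref{E4.1}), we have $x_k=0$ unless $n=2N-1$ and $k\equiv N$ mod $2$. We consider only such $n$ and $k$.

The kernel of $r:K_n(T_k)=\Z_{2^\infty}\to KO_n(T_k)$ is the image of $KO_{n+2}(T_k)$ in the Bott sequence. It is zero unless $n\equiv7$ mod $8$. In that case it is generated by the class of $\RP^1$ and has order $2$. So its order $d\in\{1,2\}$ does not depend on $k$.

The periodic image of $x$ is divisible by $2$, so it equals $r(y)$ for some $y\in K_n(BG)$. The $k$-th component of $\pi_*y$ is identified with $y_k:=\eta(y,(1-\sigma)\lambda^k)$. Thus $x_k$ has the same order as $dy_k$. Let $k$ be the largest index with $x_k\ne0$, and suppose that $k\ge1$. By Lemma \ref{L2.1}(2), $2y_k$ is an integer combination of $y_{k+2},y_{k+4},\dots$. Hence $x_k$ is the unique element of order $2$ in $KO_n(T_k)$.

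This argument applies to every class of index zero. To lower $k$, it therefore suffices to find any positive class whose last nonzero component is the $k$-th. We distinguish two cases.
\begin{enumerate}
\item Let $n\not\equiv7$ mod $8$. Let $y'\in ku_n(BC)$ be the product of a complex lens space of dimension $4k+1$ and a power of $\beta$. The class $c_1(\sigma)c_2(V)^k$ is nonzero in $H^{4k+2}(BC;\Z)$. By Lemma \ref{L3.2}(2), $y'_k\ne0$ and $y'_l=0$ for $l>k$. The class $r(y')$ has index zero because $n$ is odd, so it is positive by Theorem \ref{T1.1}. As $d=1$, it has the required property.
\item Let $n\equiv7$ mod $8$. Then $k$ is even and $n=4k+7+8j$ with $j\ge0$. The $k$-th component of $X_k$ is nonzero by Lemma \ref{L4.3}. The later ones vanish for reasons of parity and dimension. We use $B^j\cdot X_k$.
\end{enumerate}
This leaves $x_0$, which can be nonzero only for $n\equiv3$ mod $4$. We remove it with a multiple of $\RP^n\to B\langle t\rangle$. The other components of this class vanish, since $t$ fixes a nonzero vector of $V$. \qed

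\section{The groups $ko_n(BG)$ for $G$ of order $p^3$}\label{S5}

In this section $G$ is nonabelian of odd order $p^3$ and everything is localized at $p$. Spin bordism then agrees with oriented bordism, and
$$\Omega_*=\Z_{(p)}[w,x_2,x_3,\dots],\qquad ko_*=\Omega_*/I=\Z_{(p)}[w],\qquad I:=(x_2,x_3,\dots).$$
Here $w$ has degree $4$ and complexifies to $\beta^2$. By \cite{St1}, we may represent each $x_i$ by a fixed positive manifold.

Let $\Gamma:=S^1\cdot G\subset U(p)$, so that $\pi_0\Gamma=\bar G$. Then $\pi:BG\to B\Gamma$ is a principal circle bundle. If $\psi$ is its Euler class, we have the Gysin sequence
\begin{equation}\label{E5.1}
ko_{n-1}(B\Gamma)\xrightarrow{\ \tau\ }ko_n(BG)\xrightarrow{\ \pi_*\ }ko_n(B\Gamma)\xrightarrow{\ \psi\cap\ }ko_{n-2}(B\Gamma),
\end{equation}
and similarly for $\Omega_*$. Let $a_i:=c_1(\kappa_i)$ and $\xi:=c_p(V)$. The cohomology of $B\Gamma$ was computed by Leary \cite{Le}. We include a proof of the part we use.

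\begin{lemma}\label{L5.1}\
\begin{enumerate}
\item $H^*(B\Gamma;\Z)$ vanishes in odd degrees. Its torsion subgroup is spanned by the monomials $a_1^ia_2^jξ^k$ with $i+j\ge1$.
\item In even degrees, $\Omega_n(B\Gamma)$ is torsion free and maps onto $ko_n(B\Gamma)$. The group $\tilde\Omega_4(B\Gamma)$ is generated by a map from $S^1\times S^1\times S^2$.
\item The sequence $0\to ko_{n-4}(B\Gamma)\xrightarrow{w}ko_n(B\Gamma)\xrightarrow{h}H_n(B\Gamma)\to0$ is exact.
\end{enumerate}
\end{lemma}

\Pf We have $\Gamma=(S^1\times\Z_p)\rtimes\Z_p$. The normal subgroup has cohomology $\Z[z,b]/(pb)$. The quotient acts by $z\mapsto z+b$, and $\xi$ restricts to $z^p-b^{p-1}z$. Let $A_k$ be the part of degree $2k$. Setting $b=1$ identifies its torsion subgroup with the polynomials of degree less than $k$ in $\F_p[z]$.

Let $\Delta f:=f(z+1)-f(z)$. The norm acts on the torsion as $\Delta^{p-1}$. The basis $(z^p-z)^iz^j$, $0\le j<p$, shows that a polynomial $f$ with $\Delta^{p-1}f=0$ has the form $\Delta g$ with $\deg g\le\deg f+1$. Hence $H^{\rm odd}(\Z_p;A_k)=0$. The invariant polynomials form the ring $\F_p[z^p-z]$. So the invariant torsion of $A_k$ is spanned by monomials $b^j\xi^l$ with $j\ge1$. The invariants of $A_k$ are spanned by these together with $\xi^{k/p}$ if $p\mid k$, and with the norm of $z^k$ otherwise. Assertion (1) follows from the spectral sequence of the extension.

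Thus the odd homology of $B\Gamma$ is finite. The group $H_{2k}(B\Gamma)$ is free of rank one, and $\CP^k\subset BS^1$ represents a generator if $p\mid k$ and $p$ times a generator otherwise. The torus generating $H_2(B\bar G)$ lifts to $B\Gamma$, and the lift generates $H_2(B\Gamma)$. In the Pontryagin ring of $BS^1$ we have $[\CP^1][\CP^{k-1}]=k[\CP^k]$. So if $p\nmid k$, the product of this torus with $\CP^{k-1}$ under $BS^1\times B\Gamma\to B\Gamma$ generates $H_{2k}(B\Gamma)$.

All even classes are therefore permanent cycles in the Atiyah--Hirzebruch spectral sequences for $\Omega_*$ and $ko_*$. The remaining differentials map torsion groups to free groups. Both spectral sequences collapse, and (2) and (3) follow. \qed

\begin{lemma}\label{L5.2}
If $n\ge5$, then every class in $\tau(\Omega_{n-1}(B\Gamma))$ is positive.
\end{lemma}

\Pf The summand $\Omega_{n-1}(pt)$ is mapped into the image of $\tilde\Omega_n(BZ)$. The index vanishes on odd torsion, so this image is positive by Theorem \ref{T1.1}. For a reduced class it suffices to find a positive base. If $n=5$, use Lemma \ref{L5.1}(2). If $n>5$, surgery provides a representative with fundamental group $\bar G$. Its index is zero, so it has a positive metric by \cite{Sz}. \qed

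\begin{lemma}\label{L5.3}
Let $G$ have exponent $p^2$. For $2\le i\le p-1$ and $k\ge1$, there is a positive class $X_{i,k}\in\Omega_{2(i+pk)-1}(BG)$ with $\eta(X_{i,k},u_1^i\lambda^k)\ne0$.
\end{lemma}

\Pf We first recall some facts about the bordism of $B\Z_p$ and $BE$. Let $[p](X)$ be the $p$-series for the Euler class of oriented plane bundles. Write
\begin{equation}\label{E5.2}
\langle p\rangle(X):=[p](X)/X=pU(X)+X^{p-1}U'(X),\qquad\deg U<p-1,\quad U(0)=1.
\end{equation}
Modulo $I$, this series expresses $\sinh(pz)/\sinh(z)$ in terms of $\beta X=2\sinh z$. Hence $U'\equiv v$ mod $I$, where $v:=w^{(p-1)/2}$.

On $\tilde\Omega_*(B\Z_p)$, cap product with the Euler class $X$ of a faithful character is onto, and $\langle p\rangle(X)$ acts as zero \cite{CF}. We have $\widetilde{ko}_*(B\Z_p)=\tilde\Omega_*(B\Z_p)/I$. All reduced classes of degree at least $3$ are positive, by Theorem \ref{T1.1} and because a lens space generates in degree $3$. The even part of $\tilde\Omega_*(BE)$ is
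$$\mathcal M:=\tilde\Omega_*(BZ)\otimes_{\Omega_*}\tilde\Omega_*(BT).$$
It has a filtration whose quotients are free over $\Omega_*/(p,U'(0))$; see \cite{CF,JW}. The sequence $p,U'(0)$ is regular on both $\Omega_*$ and $\Omega_*/I$. So $\operatorname{Tor}_1^{\Omega_*}(\Omega_*/I,\mathcal M)=0$, that is,
\begin{equation}\label{E5.3}
I\otimes_{\Omega_*}\mathcal M\to\mathcal M\text{ is injective.}
\end{equation}
Product with the positive manifolds $x_l$ defines $J:I\otimes_{\Omega_*}\mathcal M\to\Pos_*(BE)$. This respects the Koszul relations, because shrinking either of two positive factors gives isotopic metrics. Let $P$ be the cokernel of $J$.

\smallbreak\noindent{\it Step 1: the manifold with boundary.} As $i\le p-1$, equation (\ref{E5.2}) shows that $p$ annihilates the class of $S(i\kappa_1)/\Z_p$. So there is a closed spin $\Z_p$-manifold $N$ with exactly $qp$ fixed points, where $p\nmid q$, each having the tangent representation $i\kappa_1$. Let $G$ act on $N$ through $\kappa_1$, and apply Lemma \ref{L3.3} to
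$$\mathcal O:=N\times S(kV).$$
Let $\mu$ be the character of $E$ on $V^T$, and let $R:=\kappa_1+\dots+\kappa_1^{p-1}$. Then $V|_E=\mu+\mu R$. The boundary of $\mathcal O^\circ$ consists of $qp$ copies of
$$L:=\bigl(S(k\mu)\times S(i\kappa_1+k\mu R)\bigr)/E .$$

\smallbreak\noindent{\it Step 2: $pL=0$ in $P$.} Let $y\in\widetilde{ko}_*(BZ)$ and $z\in\widetilde{ko}_*(BT)$ have degrees at least $3$. The product of positive representatives defines $y*z\in P$. This is well defined, since changing one representative changes the product by an element of the image of $J$. It is also bilinear over $ko_*$.

Call $z\in\widetilde{ko}_{2d-1}(BT)$ {\it admissible} if $d\not\equiv1$ mod $p-1$ or if $h(z)=0$. An admissible class of degree $1$ is zero. We claim that $p(y*z)=0$ if $z$ is admissible. By equation (\ref{E5.2}), $pz=vz'$, where $z':=-U(X)^{-1}X^{p-1}\cap z$. The class $z'$ is again admissible, so it is zero or has degree at least $3$. Since cap product with $X$ is onto, equation (\ref{E5.2}) also gives $vy=py'$ for some $y'$. If $z'\ne0$, then
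$$p(y*z)=y*vz'=vy*z'=p(y'*z').$$
The claim follows by induction on the degree of $z$.

Given a closed spin manifold with a complex line bundle $H$, form the bundle $S(i\kappa_1+kH\otimes R)/T$ and shrink its fibers. This construction produces $L$ from $S(k\mu)/Z$ with $H=\mu$. Expand the latter as $\sum y_l\times e_l$ in
$$\Omega_*(BZ\times\CP^\infty)=\Omega_*(BZ)\otimes_{\Omega_*}\Omega_*(\CP^\infty).$$
Then $L=\sum y_l\times z_l$ in $\Pos_*(BE)$, where $z_l\in\Pos_{2d_l-1}(BT)$ is the bundle over $e_l$ and $d_l\ge2$.

Let $c$ be a primitive root mod $p$. Raise the coordinates of $i\kappa_1$ to the $c$-th power and permute the summands of $R$. This gives a self-map of $z_l$ of degree $c^i$ which covers the $c$-th power map of $T$. Hence $(c^{d_l}-c^i)h(z_l)=0$. As $i\not\equiv1$ mod $p-1$, each $z_l$ is admissible. If $y_l$ has degree $1$, then $py_l=0$. Otherwise the claim applies. Thus $pL=J(\Theta)$ for some $\Theta\in I\otimes\mathcal M$.

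\smallbreak\noindent{\it Step 3: closing up.} Let $\mathcal K:=\ker(\mathcal M\to\Omega_*(BG))$. This is a module over $\Omega^*(BG)$. We show that $p[L]\in I\mathcal K$.

Let $Y_0,\dots,Y_{p-1}$ be the Chern roots of $V$ in cobordism. Consider the divided difference
$$g:=\textstyle\sum_j\langle p\rangle(Y_j)\prod_{l\ne j}(Y_j-Y_l)^{-1}.$$
It is a power series in the Chern classes of $V$. Modulo $I$ it equals $v$, since $\langle p\rangle$ is then a polynomial of degree $p-1$ with leading coefficient $v$.

Let $Y$ be the Euler class of a nontrivial character of $E$. As $\mathcal M$ is invariant under $\operatorname{Aut}E$, the class $Y$ acts surjectively on $\mathcal M$ and $\langle p\rangle(Y)$ acts as zero. On $BE$ each $Y_j$ is such a class, and each difference $Y_j-Y_l$ is a unit times such a class. Clearing denominators, we see that $g$ annihilates $\mathcal M$. Hence $v\mathcal K\subset I\mathcal K$.

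Now let $X$ be the Euler class of $\kappa_1$. The class $X^i\cap[L]$ is represented by the boundary of $S(kV)^\circ$, so it lies in $\mathcal K$. As $i\le p-1$,
$$p[L]=-U(X)^{-1}U'(X)X^{p-1}\cap[L]\in v\mathcal K+I\mathcal K=I\mathcal K .$$
By (\ref{E5.3}), $\Theta=\sum x_l\otimes[\partial M_l]$ for certain spin manifolds $M_l\to BG$ whose boundaries map to $BE$. We glue together $\mathcal O^\circ$, a positive bordism over $BE$, and $q$ copies of each $x_l\times M_l$. This gives a closed positive manifold, up to multiples prime to $p$, and we let $X_{i,k}$ be its class.

\smallbreak\noindent{\it Step 4: the eta invariant.} Since $D(x_l)=0$, the image of $X_{i,k}$ in $K_*(BG,BE)$ is
$$[\mathcal O^\circ]=\gamma\cap[S(kV)^\circ],$$
where $\gamma\in R(G)$ is the equivariant Dirac index of $N$. By the fixed point formula, $\gamma=\pm qp\,\kappa_1^{i/2}u_1^{-i}$ outside $C_0$. The character $u_1u_2$ is supported on the disjoint sets $C_j-Z$ with $1\le j\le p-1$. Using Lemma \ref{L2.2}(2), we obtain
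$$\gamma u_1^i\lambda^k=\pm q\textstyle\sum_{j=1}^{p-1}\Ind_{C_j}^G(\kappa_1^{i/2}u_2^k).$$
The transfer of $[S(kV)^\circ]$ to $(BC_j,BZ)$ is the image of $S(kV)/C_j$. By Lemma \ref{L3.2} and equation (\ref{E2.1}),
$$\eta(X_{i,k},u_1^i\lambda^k)=\pm\frac q{p^2}\sum_{j=1}^{p-1}\ \sum_{g\in C_j-Z}(\kappa_1^{i/2}\kappa_2^{k/2})(g).$$
Each inner sum is $p^2-p$ or $-p$. The total is therefore $\pm q/p\ne0$ in $\Q/\Z$. \qed

\medbreak\noindent{\bf Proof of Theorem \ref{T1.2}(2):}
We show that $D(\tilde\Omega_n(BG))$ is positive for $n\ge5$. If $n$ is even, then $\pi_*$ vanishes on the finite group $\tilde\Omega_n(BG)$ by Lemma \ref{L5.1}(2). The Gysin sequence and Lemma \ref{L5.2} give the result.

Let $n=2N-1$. Let $\mathcal L_*\subset ko_*(BG)$ be the $ko_*$-module spanned by the lens spaces of the cyclic subgroups, circles included, and by the classes $X_{i,k}$ if $G$ has exponent $p^2$. Then $\mathcal L_n$ is positive for $n\ge5$.

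Let $x\in ko_n(BG)$, where $N\ge1$. We claim that $h(\pi_*x)\in h(\pi_*\mathcal L_n)$. By Lemmas \ref{L3.2}(2) and \ref{L5.1}(1), $h(\pi_*x)$ is determined by the linking numbers
$$\ell(i,j,k):=\eta(x,u_1^iu_2^j\lambda^k)\in\textstyle\frac1p\Z/\Z,\qquad i+j\ge1,\quad i+j+pk=N.$$
Call $i+j+pk$ the weight of $u_1^iu_2^j\lambda^k$. Multiples of monomials of weight greater than $N$ pair trivially with $x$. We distinguish two cases.
\begin{enumerate}
\item Let $G$ have exponent $p$. By Lemma \ref{L2.2}(2), $\ell(i,j,k)=0$ for $k>0$. So $\ell$ is a linear functional on the forms of degree $N$ in $\F_p[a_1,a_2]$. By Lemma \ref{L2.2}(1), $u_1^pu_2F(u_1)=u_1u_2^pF(u_2)$. Hence $\ell$ vanishes on the multiples of $a_1^pa_2-a_1a_2^p$. These are exactly the forms which vanish on $\F_p^2$, so $\ell$ is a combination of evaluations at points. Each evaluation is realized by a lens space, since every subgroup of order $p$ in $\bar G$ lifts to $G$.

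\item Let $G$ have exponent $p^2$. If $j\ge1$ and $i+j\ge2$, then Lemma \ref{L2.2}(2) lets us replace a factor $u_2$ by $\lambda$. This raises the weight, so $\ell(i,j,k)=0$. By Lemma \ref{L2.2}, $u_1^p\lambda=u_1^pu_2$ is a multiple of $u_1u_2^p=u_1\lambda^p$. Since $p^2+1>2p$, we get $\ell(i,0,k)=0$ for $i\ge p$ and $k\ge1$.

The remaining numbers are $\ell(N,0,0)$, the number $\ell(0,1,k)$ if $N=1+pk$, and at most one number $\ell(i,0,k)$ with $1\le i\le p-1$ and $k\ge1$. For a lens space of $T$, exactly the first is nonzero. For a lens space of $C_0$, exactly the second is nonzero. The third is nonzero for a lens space of $C_1$ if $i=1$, and for $X_{i,k}$ if $i\ge2$.
\end{enumerate}
This proves the claim.

We now show by induction on odd $n$ that $\pi_*ko_n(BG)=\pi_*\mathcal L_n$. By the claim, we may assume that $h(\pi_*x)=0$. Then $\pi_*x=wy$ by Lemma \ref{L5.1}(3). Multiplication by $w$ is injective, so $\psi\cap y=0$. By (\ref{E5.1}) and the induction hypothesis, $y\in\pi_*\mathcal L_{n-4}$. This completes the induction. Consequently
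$$ko_n(BG)=\mathcal L_n+\tau(ko_{n-1}(B\Gamma)).$$
For $n\ge5$, the second summand is positive by Lemmas \ref{L5.1}(2) and \ref{L5.2}. \qed

\medbreak\noindent{\bf Proof of Theorem \ref{T1.3}:}
Let $P$ be a Sylow $p$-subgroup, and suppose that $|P|\ge p^4$. If $P$ had a normal subgroup $\Z_p\times\Z_p$, its centralizer would have index at most $p$ and would contain a noncyclic abelian subgroup of order $p^3$. So $P$ is cyclic, quaternion, dihedral, or semidihedral \cite[Theorem 5.4.10]{Go}. If $|P|\le p^3$, then $P$ is cyclic, is $\Z_p\times\Z_p$, or is nonabelian of order $p^3$. Each case is covered by Theorem \ref{T1.1}, by \cite{Ma,Sz}, or by Theorem \ref{T1.2}. The first assertion now follows from \cite{KS}.

Let $|G|$ be odd and let $\pi_1(M)=G$. Then $M$ is orientable, and it is spin if and only if its universal cover $\tilde M$ is spin. The reduced spin and oriented bordism groups of $BG$ coincide and have odd order. So they have index zero, and they are positive in degrees $n\ge5$ by the first assertion. In the spin case, $\ind(M)=0$ if and only if $\tilde M$ has index zero. In the non-spin case, every class in $\Omega_n^{SO}(pt)$ has a positive representative \cite{GL}, and the bordism theorem \cite[Theorem 1.5]{RS} gives a positive metric on $M$. \qed

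\begin{remark}\rm
Let $p\equiv3$ mod $4$ be a prime such that $p-1$ is square free. The Sylow $2$-subgroups of $PSL_3(\F_p)$ are semidihedral, and the Sylow $p$-subgroups are nonabelian of order $p^3$. For every other prime $l$, the Sylow $l$-subgroups are cyclic or have order $l^2$. Thus Theorem \ref{T1.3} establishes the conjecture for these simple groups, and both parts of Theorem \ref{T1.2} are used.
\end{remark}

\end{document}
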